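\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Theorem}
\newtheorem{mcor}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{re}{Remark}[section]
\newtheorem{bsp}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title[Global realizability in Boozer coordinates]{The global realizability problem for magnetic field strengths in Boozer coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth positive function on a compact toroidal annulus $I\times\T^2$ which is constant on none of the tori is the strength, written in Boozer coordinates, of a magnetic field on an embedded toroidal shell in $\R^3$. The field can be taken of any finite differentiability class, and of class $C^\infty$ if the function is analytic. The rotational transform can be almost any constant, or a small sheared perturbation of it. Realizability was known before only near a point and only for analytic functions. The construction uses a two-scale expansion along geodesics of a torus of revolution and energy estimates for a degenerate parabolic evolution of the flux surfaces. As a special case we obtain exactly omnigenous fields which are not quasisymmetric.
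\end{abstract}

\maketitle

\section{Background and main result}

Let $B$ be a nowhere vanishing vector field on a region $\Omega\subset\R^3$, and let $(\psi,\theta,\zeta):\Omega\to I\times\T^2$ be a diffeomorphism, where $I$ is an interval and $\T^2=(\R/2\pi\Z)^2$. One calls $(\psi,\theta,\zeta)$ \emph{Boozer coordinates} for $B$ (cf.\ \cite{boozer,bdkm}) if there are \emph{flux functions} $F,G,K,L$, i.e.\ functions of $\psi$ alone, with $FL-GK>0$ and
\begin{equation}\label{boo}
\begin{aligned}
B&=F\,\nabla\psi\times\nabla\theta-G\,\nabla\psi\times\nabla\zeta,\\
B\times\nabla\psi&=K\,\nabla\psi\times\nabla\theta-L\,\nabla\psi\times\nabla\zeta.
\end{aligned}
\end{equation}
Such a field is divergence free, and both $B$ and $\operatorname{curl}B$ are tangent to the tori $\psi=\mathrm{const}$. Its field lines are straight in the angles $(\theta,\zeta)$, and their slope $\iota=G/F$ is the \emph{rotational transform}. These coordinates are basic in stellarator theory, because confinement properties such as quasisymmetry and omnigenity are conditions on the function $\cB$ defined by
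\begin{equation}\label{str}
|B|=\cB(\psi,\theta,\zeta),
\end{equation}
see \cite{hel} for an overview. A design therefore often starts from a desirable $\cB$, and one has to know whether any field in Euclidean space has this strength.

Burby, Duignan, Klotz and Meiss \cite{bdkm} formulated this as the \emph{Boozer realizability problem}: given $\cB>0$, solve \eqref{boo}--\eqref{str} for some flux functions. They proved by the Cartan--K\"ahler theorem that every analytic $\cB$ is realizable near each point. An analogous local statement in Clebsch coordinates is in \cite[Section 4.2]{bmn}. The \emph{global} problem, in which the coordinates have to exist on a whole toroidal annulus, was left open in \cite{bdkm}. We solve it for all functions which are constant on no flux surface.

\begin{mthm}\label{main}
There is a set $\cD\subset\R$ of full Lebesgue measure with the following property. Suppose that
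\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $I$ is a compact interval, and $\cB\in C^\infty(I\times\T^2)$ is positive and is not constant on any of the tori $\{\psi\}\times\T^2$,
\item $\iota_0\in\cD$, $\iota_1\in C^\infty(I)$, and $k\geq2$ is an integer.
\end{enumerate}
Then for every sufficiently small $|\delta|$ there exist a $C^{k+1}$-embedding $x:I\times\T^2\to\R^3$ and a $C^k$-vector field $B$ on its image such that
\begin{enumerate}
\item $(\psi,\theta,\zeta)=x^{-1}$ are Boozer coordinates for $B$,
\item $|B|\circ x=\cB$,
\item the rotational transform is $\iota=\iota_0+\delta\iota_1(\psi)$.
\end{enumerate}
If $\cB(\psi,\cdot)$ is real analytic for every $\psi$, then $x$, $B$ and the flux functions can be taken of class $C^\infty$.
\end{mthm}

Neither the interval $I$ nor the oscillation of $\cB$ is assumed to be small. The theorem concerns the problem as defined in \cite{bdkm}, which does not include force balance. That condition is known to be very restrictive for prescribed strengths, cf.\ \cite{gb,qs}. The shell we construct is thin, and its $\theta$-circles are in general not meridians of the enclosed solid torus, see Remark \ref{scope}.

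Let us compare the result with other global constructions. Nonsymmetric fields which are tangent to nested tori together with their curl were studied by Sato and Yamada \cite{sy}. Nonsymmetric equilibria and vacuum fields with nested flux surfaces have been found recently in \cite{glt,lan,lop,sen}. In these constructions the field strength is an outcome and is not prescribed.

Near a point one can solve \eqref{boo}--\eqref{str} by a sequence of analytic Cauchy problems. On a torus the field lines return, and small divisors appear. We regard the problem instead as an evolution of embedded tori with $\psi$ as time. Two equations determine the Boozer angles on each torus, and a third one determines its normal velocity. Three observations make this system tractable. First, the evolution is dissipative if the field lines have positive normal curvature. Second, the variation of $\cB$ on a torus gives an estimate along the field lines which needs no Diophantine condition. Third, after a large change of basis in $SL_2(\Z)$ the function $\cB$ oscillates rapidly along a geodesic foliation of a torus of revolution and slowly across it, and this produces approximate solutions of every order.

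The idea of replacing the Cartan--K\"ahler theorem by energy estimates and a Nash--Moser iteration is taken from Bryant, Griffiths and Yang \cite{bgy} and DeTurck and Yang \cite{dy}. The splitting of a variation into tangential and normal parts is the usual one for isometric embeddings. Two-scale expansions are standard in homogenization \cite{blp}, and the iteration with an approximate inverse follows Moser \cite{mos} and Zehnder \cite{zeh}.

Section 2 contains the reformulation of the problem and the facts about tori that we need. Theorem \ref{main} is proved in section 3. In section 4 we return to the local problem and apply the theorem to omnigenous fields.

\section{Facts about Boozer coordinates and geodesic foliations of tori}

Let $\av{\cdot}$ denote the mean over a torus, and put
\[
a=\cB^{-1}/\av{\cB^{-1}},\qquad b=\log a,
\]
so that $\av a=1$ for every $\psi$. We call a vector field on $I\times\T^2$ \emph{straight} if it is a combination of $\del_\theta$ and $\del_\zeta$ with flux functions as coefficients. Straight fields commute with each other and are skew-adjoint on each torus.

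\begin{Lemma}\label{red}
Let $X,Y$ be straight with $(d\theta\wedge d\zeta)(X,Y)>0$. Let $x:I\times\T^2\to\R^3$ be an embedding such that
\begin{equation}\label{sys}
|Xx|=ca,\qquad Xx\cdot Yx=0,\qquad \det(\del_\psi x,Xx,Yx)=ja^2
\end{equation}
for a flux function $c>0$ and a constant $j>0$. Then $B=\frac{\cB}{ca}Xx$ satisfies \eqref{boo} and \eqref{str}, with $\iota=d\theta(X)/d\zeta(X)$.
\end{Lemma}

\begin{proof}
Clearly $|B|=\cB$. Up to positive flux functions, $B$ pulls back to $a^{-2}X$ and the Euclidean volume form pulls back to $a^2d\psi\wedge d\theta\wedge d\zeta$. Their contraction therefore has the form $d\psi\wedge(Fd\theta-Gd\zeta)$ with $G/F=d\theta(X)/d\zeta(X)$. This is the first equation in \eqref{boo}. Next, $B\cdot Xx=ca\cB$ and $B\cdot Yx=0$ are flux functions. Hence so are $K=-B\cdot\del_\theta x$ and $L=B\cdot\del_\zeta x$, which is the second equation. Finally, $FL-GK=|B|^2\det(\del_\psi x,\del_\theta x,\del_\zeta x)>0$.
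\end{proof}

A positively oriented pair of constant vector fields $(\del_s,\del_t)$ identifies $\T^2$ with $\T=\R^2/\Lambda$ for a lattice $\Lambda$, with linear coordinates $\vt=(s,t)$. We write $\|\cdot\|_l$ for the norm of $H^l(\T)$, and $\|\cdot\|=\|\cdot\|_0$. We call $\T$ \emph{Diophantine} if all nonzero frequencies $\xi=(\xi_s,\xi_t)$ of $\T$ satisfy $|\xi_s|\geq C^{-1}|\xi|^{-2}$. In this case $\del_s$ is invertible on smooth functions of mean zero, and for such functions
\begin{equation}\label{dio}
\|\varphi\|_{l-2}\leq C\|\del_s\varphi\|_l .
\end{equation}
For $h>0$ let $A_h(s,t)=(hs,t/h)$. This is a diffeomorphism from $\T$ to $\T'=\R^2/A_h\Lambda$, whose coordinates we denote by $\vt'=(s',t')$.

\begin{Lemma}\label{tori}
For all $\iota_0$ in a set $\cD$ of full measure, $\del_s=\del_\zeta+\iota_0\del_\theta$ can be completed to a pair $(\del_s,\del_t)$ with the following properties. The torus $\T$ is Diophantine and the orbits of $\del_t$ are dense. For a sequence of values $h\to0$ the torus $\T'$ is Diophantine and has an embedding $\Sigma:\T'\to\R^3$ with induced metric
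\[
ds'^2+E(\vt')^2dt'^2,
\]
whose unit normal $\nu=E^{-1}\del_{s'}\Sigma\times\del_{t'}\Sigma$ satisfies $\del_{s'}\nu\cdot\del_{s'}\Sigma>0$. The pairs $(\T',\Sigma)$ belong to a $C^\infty$-compact family of such pairs with a common Diophantine constant.
\end{Lemma}

\begin{proof}
Consider the torus of revolution with metric $d\phi^2+\varrho^2d\omega^2$, where $\varrho=\varrho_0+\cos\phi$ and $\varrho_0>1$. For small $\kappa$ put $H=(1-\kappa^2/\varrho^2)^{1/2}$. The closed forms
\[
ds'=H\,d\phi+\kappa\,d\omega,\qquad dt'=d\omega-\kappa\varrho^{-2}H^{-1}d\phi
\]
are orthogonal and $|ds'|=1$. They identify the torus with the quotient of $\R^2$ by their period lattice, and the metric has the required form. For $\kappa=0$ the orbits of $\del_{s'}$ are the meridians. So the curvature condition holds for small $\kappa$, after composing with a reflection of $\R^3$ if $\nu$ points inwards.

Up to sign, the ratios of the two periods of $ds'$ and of $dt'$ are $\mu_1=\kappa/\av H$ and $\mu_2=\kappa\av{\varrho^{-2}H^{-1}}$, with means taken over $\phi$. At $\kappa=0$ we have $\del_\kappa\mu_1=1$, $\del_{\varrho_0}\mu_1=0$ and $\del_{\varrho_0}(\mu_2/\mu_1)=\del_{\varrho_0}\av{\varrho^{-2}}<0$. Thus $(\kappa,\varrho_0)\mapsto(\mu_1,\mu_2)$ is a local diffeomorphism for small $\kappa>0$. We may also dilate the torus and multiply $dt'$ by a constant. Hence the period lattices fill an open set of lattices, and locally the embedding depends smoothly on the lattice.

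Almost every lattice of covolume one is Diophantine. So our open set contains a compact set $\mathcal K\subset SL_2(\R)/SL_2(\Z)$ of positive measure with a common Diophantine constant. The diagonal flow $A_h$ on this space is ergodic, cf.\ \cite[Chapter 9]{ew}. Therefore almost every $\Lambda$ satisfies $A_h\Lambda\in\mathcal K$ for a sequence $h\to0$. Consequently almost every pair $(\del_s,\del_t)$ with $\int ds\wedge dt=1$ has all the stated properties. They are preserved under $(\del_s,\del_t)\mapsto(\alpha\del_s,\alpha^{-1}\del_t)$, and Fubini's theorem gives the claim.
\end{proof}

From now on we fix $\iota_0\in\cD$ and such a pair, and $h$ is a small member of the sequence. A \emph{two-scale function} is a function $\varphi(\psi,\vt,A_h\vt)$, where $\varphi$ is smooth on $I\times\T\times\T'$ and each of its derivatives is bounded uniformly in $h$. The derivatives $\del_s$ and $h\del_t$ act on $\varphi$ as
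\[
D_s=\del_s+h\del_{s'},\qquad D_t=h\del_t+\del_{t'}.
\]
Suppose that $\varphi$ has mean zero on $\T\times\T'$, and let $\varphi_0$ be its mean over the first factor. The formal power series
\[
\Gamma\varphi=\del_{s'}^{-1}\varphi_0+h\sum_{i\geq0}(-h\del_{s'})^i\del_s^{-i-1}(\varphi-\varphi_0)
\]
satisfies $D_s\Gamma\varphi=h\varphi$. By truncating it, we see that every two-scale function can be written on each torus as
\begin{equation}\label{two}
\mathrm{const}+h^{-1}\del_s\omega+O(h^3)
\end{equation}
with a two-scale function $\omega$.

We define $\sigma\in C^\infty(I\times\T)$ and a flux function $e_0$ by
\[
\del_s\sigma=a-1,\qquad\av\sigma=0,\qquad e_0=\av{a\,\del_t\sigma}/\av{a^2}.
\]
The straight fields in Lemma \ref{red} will be
\begin{equation}\label{XY}
X=\del_s+\eps\del_t,\qquad Y=\del_t-eX,
\end{equation}
with $\eps$ small and $e$ close to $e_0$. The next lemma is the only place where we use that $\cB$ is not constant on any torus.

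\begin{Lemma}\label{obs}
There are $\eta,\ell,C_\ell>0$ such that for all $\psi\in I$, all numbers $e,\eps$ with $|e-e_0(\psi)|+|\eps|\leq\eta$, and all $y\in H^1(\T)$,
\begin{equation}\label{obse}
\|y\|^2\leq2\ell^2\|Xy\|^2+C_\ell\|y\,Ya\|^2 .
\end{equation}
If every $\cB(\psi,\cdot)$ is analytic, then \eqref{obse} holds for every $\ell>0$, with the same $\eta$.
\end{Lemma}

\begin{proof}
Suppose that $(\del_t-e_0\del_s)a$ vanishes on some torus. Then $(\del_t-e_0\del_s)\sigma$ is $\del_s$-invariant and has mean zero, so $\del_t\sigma=e_0(a-1)$. The definition of $e_0$ gives $e_0\av{a^2}=e_0(\av{a^2}-1)$. Hence $e_0=0$ and $\del_ta=0$. But then $a$ is constant on this torus, which is excluded.

The orbits of $\del_s$ are dense. By compactness there are therefore $\ell$ and $\eta$ such that
\[
J(\vt)=\int_0^\ell(Ya)^2(\vt+uX)\,du
\]
has a positive lower bound for all $\vt,\psi,e,\eps$ in question. For $0\leq u\leq\ell$ we have
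\[
y(\vt)^2\leq2y(\vt+uX)^2+2\ell\int_0^\ell(Xy)^2(\vt+u'X)\,du'.
\]
Multiplying by $(Ya)^2(\vt+uX)/J(\vt)$ and integrating over $u$ and $\vt$ gives \eqref{obse}. In the analytic case $Ya$ cannot vanish on a segment of an $X$-orbit, since it would then vanish on the whole orbit. So $J$ has a positive lower bound for every $\ell>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The proof is divided as follows.
\begin{enumerate}
\item We solve \eqref{sys} with $j=0$ up to an error of arbitrarily high order in $h$. All tori of this approximate solution have the same image.
\item We linearize \eqref{sys}. This gives two equations on each torus for the tangential part of the variation, and an evolution equation for the normal part.
\item We solve the equations on a single torus.
\item We solve the evolution equation, with tame estimates whose constants are polynomial in $1/h$.
\item A Nash--Moser iteration gives an exact solution with $j>0$, and we check that it is an embedding.
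\end{enumerate}

We give $\del_\psi$ the weight two and $\del_s,\del_t$ the weight one. Let $|v|_l$ be the supremum over $I\times\T$ of all derivatives of $v$ of weight at most $l$. Extension in $\psi$ and convolution give smoothing operators $S_N$, $N\geq1$, which preserve flux functions and satisfy
\[
|S_Nv|_{l'}\leq CN^{l'-l}|v|_l,\qquad|v-S_Nv|_l\leq CN^{l-l'}|v|_{l'}
\]
for even $l\leq l'$. The usual interpolation, product and composition estimates between even indices follow, cf.\ \cite{ham}. A derivative of odd weight contains an angular derivative, so it can be interpolated between the two adjacent even weights. We fix
\[
l_0=2k+10,\qquad r_0=32\,l_0,\qquad r_1=r_0+10 .
\]

A large integer $M\geq10$ will be chosen in Steps 4 and 5. After that we choose $h$, and finally $\delta$. The letter $C$ denotes constants independent of $h$. We write $A\lesssim A'$ for $A\leq Ch^{-p}A'$, where \emph{$p$ depends only on the number of derivatives involved and not on $M$}. We put $j=h^M$. The flux function $\eps$ in \eqref{XY} is defined by $d\theta(X)/d\zeta(X)=\iota_0+\delta\iota_1$, and $\delta$ is taken so small that $|\eps|_{r_1}\leq h^M$. The unknown is $z=(x,c,e)$, where $c$ and $e$ are flux functions. We have to solve $\Phi(z)=0$ for
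\[
\Phi_1=|Xx|-ca,\qquad\Phi_2=Xx\cdot Yx,\qquad\Phi_3=\det(\del_\psi x,\del_sx,\del_tx)-ja^2 .
\]

\medskip\noindent\textit{Step 1:}\\
Let $\alpha,\alpha'$ be formal power series in $h$ whose coefficients are functions on $I\times\T\times\T'$ with mean zero on $\T\times\T'$. We try
\[
x=h^{-1}\Sigma\circ A_h\circ\chi,\qquad\chi=(s+\sigma+h^3\Gamma\alpha,\ t+h^3\Gamma\alpha'),\qquad c=1+h^4\tilde c .
\]
In the orthonormal frame $(\del_{s'}\Sigma,E^{-1}\del_{t'}\Sigma)$ we have
\begin{equation}\label{fra}
\begin{aligned}
\del_sx&=\big(a+h^4\alpha,\ h^2E\alpha'\big),\\
\del_tx&=\big(\del_t\sigma+h^2D_t\Gamma\alpha,\ h^{-2}E\,(1+h^2D_t\Gamma\alpha')\big),
\end{aligned}
\end{equation}
where $E$ is evaluated at $(s'+h\sigma+h^4\Gamma\alpha,\ t'+h^2\Gamma\alpha')$. For $\eps=0$ it follows that
\begin{align*}
\Phi_2&=E(\vt')^2\alpha'-ea^2+a\,\del_t\sigma+h(\cdots),\\
h^{-4}\Phi_1&=\alpha-\tilde ca+\tfrac1{2a}E(\vt')^2\alpha'^2+h(\cdots).
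\end{align*}
The coefficient of $h^i$ in the brackets involves only coefficients of $\alpha,\alpha',\tilde c,e$ of order at most $i$. For any $\varphi$, the equation $E^2\alpha'-ea^2=\varphi$ has a unique solution with $\alpha'$ of mean zero and $e$ a flux function, as one sees after dividing by $E^2$. The same holds for $\alpha-\tilde ca=\varphi$. So $\Phi_2=0$ and $\Phi_1=0$ can be solved order by order. The leading coefficient of $e$ is $e_0$, and by Lemma \ref{tori} all coefficients have bounds independent of $(\T',\Sigma)$.

We truncate the series $\Gamma\alpha,\Gamma\alpha',\tilde c,e$ after order $M$, set $\vt'=A_h\vt$, and call the result $z_0$. Its first component $x_0$ takes values in the fixed surface $h^{-1}\Sigma(\T')$, so $\Phi_3(z_0)=-ja^2$. With the true value of $\eps$ we thus have
\begin{equation}\label{ini}
|z_0|_l\lesssim1\quad\text{for all }l,\qquad|\Phi(z_0)|_8\lesssim h^M .
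\end{equation}
The map $\chi$ is $O(h)$-close in $C^2(I\times\T)$ to $(s+\sigma,t)$. On each torus the latter map is homotopic to the identity and has Jacobian $a>0$. Hence each $x_0(\psi,\cdot)$ is a diffeomorphism onto $h^{-1}\Sigma(\T')$.

\medskip\noindent\textit{Step 2:}\\
Let $z$ be smooth and close to $z_0$. Put $\mathcal A=|Xx\times Yx|$ and $n=Xx\times Yx/\mathcal A$. Let $T=T^s\del_s+T^t\del_t$ be the vector field for which $Tx$ is the tangential part of $\del_\psi x$. We write a variation of $z$ as
\[
v=(uXx+yYx+wn,\ c\,\dot c,\ \dot e).
\]
Since $[X,Y]=0$, differentiation gives
\begin{align*}
D\Phi_1v&=X(u|Xx|)+yY|Xx|+\frac{\Phi_2Xy+w\,Xn\cdot Xx}{|Xx|}-c\,\dot c\,a,\\
D\Phi_2v&=|Yx|^2Xy+|Xx|^2(Yu-\dot e)+2w\,Xn\cdot Yx+X(u\Phi_2)+Y(y\Phi_2),\\
D\Phi_3v&=\del_\psi(\mathcal Aw)-\diver(\mathcal AwT)+X\big(u(ja^2+\Phi_3)\big)+Y\big(y(ja^2+\Phi_3)\big).
\end{align*}
Here $\diver$ is the flat divergence on $\T$, and the last line is the divergence form of the variation of a Jacobian. We introduce
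\[
U=au,\qquad P=\frac{Xn\cdot Xx}{c|Xx|}\,w,\qquad Q=\frac{|Yx|^2}{c^2a},\qquad m=\frac{c|Xx|\mathcal A}{a^2\,Xn\cdot Xx},
\]
so that $\mathcal Aw=a^2mP$. We define $\tau$ by $c^2a\tau P=2w\,Xn\cdot Yx$, and we put $\beta=(\del_\psi-T)\log(a^2m)-\diver T$. Dropping the terms which contain $\Phi(z)$ leaves the operator
\begin{equation}\label{lin}
\begin{aligned}
\cL_1v&=c\,(XU+yYa+P-\dot ca),\\
\cL_2v&=c^2a\,(QXy+YU-UYb+\tau P-\dot ea),\\
\cL_3v&=a^2m\Big(\del_\psi P-TP+\beta P+\frac jm\big(Yy+2yYb+a^{-2}X(aU)\big)\Big).
\end{aligned}
\end{equation}

Some bounds on the coefficients have to be uniform in $h$, namely
\begin{equation}\label{uni}
\begin{gathered}
e=e_0+O(h),\qquad h^{-4}Q^{-1}=aE(A_h\vt)^{-2}+O(h),\qquad m\geq1,\\
\|T\|_{C^1(\T)}+|(\del_\psi-T)\log m|+|\beta|\leq C.
\end{gathered}
\end{equation}
We check them at $z_0$. The bounds on $e$ and $Q$ follow from Step 1. By \eqref{fra} and the curvature condition in Lemma \ref{tori}, $h^{-1}Xn\cdot Xx$ and $h^3m$ are two-scale functions with positive lower bounds. So $\del_\psi\log m$ and $\del_s\log m$ are bounded, and $\del_t\log m=O(1/h)$. Moreover $T=(D_\vt\chi)^{-1}\del_\psi\chi$ is bounded in $C^1$ and has $T^t=O(h^3)$. This proves \eqref{uni} at $z_0$.

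All coefficients are smooth functions of the derivatives of $z$ of weight at most four, with bounds polynomial in $1/h$. Hence there is $p_0$, independent of $M$, such that \eqref{uni} holds on the ball
\begin{equation}\label{ball}
|z-z_0|_{10}\leq h^{p_0}.
\end{equation}
The dropped terms are bilinear in $\Phi(z)$ and $v$. For $z$ and $z+v'$ in this ball, and for any $v$, we therefore have
\begin{equation}\label{qua}
\begin{gathered}
|D\Phi(z)v|_8\lesssim|v|_{10},\qquad|D\Phi(z)v-\cL v|_8\lesssim|\Phi(z)|_{10}|v|_{10},\\
|\Phi(z+v')-\Phi(z)-D\Phi(z)v'|_8\lesssim|v'|_{10}^2 .
\end{gathered}
\end{equation}

\medskip\noindent\textit{Step 3:}\\
We fix $z$ in the ball \eqref{ball} and $\psi\in I$, and consider the system
\begin{equation}\label{tan}
\begin{aligned}
XU-\mu Yy+yYa&=f+\dot ca,\\
QXy+YU-UYb&=g+\dot ea,
\end{aligned}
\qquad\qquad\av U=\av y=0,
\end{equation}
for functions $U,y$ and numbers $\dot c,\dot e$. The parameter $0\leq\mu\leq h^{10}$ serves only as a regularization. We write $y_\gamma=\del^\gamma y$ for angular derivatives, and put
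\begin{align*}
\Theta_l&=\|U\|_{l+1}+\|y\|_l+\|Xy\|_l+|\dot c|+|\dot e|,\\
R_l&=\|f\|_l+\|g\|_l+\sum_{i<l}\|Q\|_{C^{l-i}(\T)}\Theta_i .
\end{align*}

\begin{Proposition}\label{tang}
Let $h$ be small, $\mu=0$ and $1\leq l\leq r_1$. For $(f,g)\in H^{l+1}\times H^l$ the system \eqref{tan} has a unique solution with $\Theta_l<\infty$. It satisfies
\begin{equation}\label{tA}
\Theta_0\lesssim\|f\|_1+\|g\|,\qquad\Theta_l\lesssim\|f\|_{l+1}+R_l .
\end{equation}
If $\Theta_{l+1}<\infty$, then moreover
\begin{equation}\label{tB}
\|y\|_l^2+\sum_{|\gamma|=l}\int f_\gamma\,Yy_\gamma\leq CR_l^2 .
\end{equation}
In the analytic case these statements hold for all $l\geq1$, with the same $h$.
\end{Proposition}

\begin{proof}
We first derive a priori estimates which are uniform as $\mu\to0$.

\textit{The estimate for $\Theta_0$.} Put
\[
R=\|U\|+\|y\|+|\dot e|+h^{-4}(\|f\|_1+\|g\|).
\]
We shall show that $\|U\|+\|y\|+|\dot e|=o(1)R$ as $h\to0$. Multiply the second equation by $Xy$, use $\int YU\,Xy=\int XU\,Yy$, and insert the first equation. This gives
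\begin{multline}\label{en}
\int Q(Xy)^2+\mu\|Yy\|^2\\
=\int(g+\dot ea+UYb)Xy-\frac12\int y^2\,Y^2a+\int y\,Yf+\dot c\int y\,Ya .
\end{multline}
The functions $Ya$ and $Y^2a$ have mean zero. By \eqref{dio} each of them has the form $\del_s\varphi=X\varphi+O(h^{10})$ with $\varphi$ bounded. Integration by parts yields
\[
\Big|\int y\,Ya\Big|\leq C(\|Xy\|+h^4R),\qquad\Big|\int y^2\,Y^2a\Big|\leq CR(\|Xy\|+h^4R).
\]
Since $\dot c=\av{yYa}-\av f$, the right side of \eqref{en} is at most $CR(\|Xy\|+h^4R)$. As $Q$ is comparable to $h^{-4}$, we obtain
\begin{equation}\label{e1}
\|Xy\|+\mu\|Yy\|+|\dot c|\leq Ch^4R .
\end{equation}
The equations \eqref{tan} now give
\begin{equation}\label{e2}
\|U\|_1\leq CR,\qquad\|\del_sU+yYa\|\leq Ch^4R .
\end{equation}
By \eqref{dio} and \eqref{e1} we have $\|y\|_{-3}\leq C\|\del_sy\|_{-1}\leq Ch^4R$, so $\|y\|_{-1}=o(1)R$ by interpolation. Multiplying the first equation by $yYa$, we find
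\[
\|yYa\|^2\leq Ch^4R^2+\int U\,X(yYa)\leq Ch^4R^2+C\|U\|_1\|y\|_{-1}=o(1)R^2 .
\]
Lemma \ref{obs} shows that $\|y\|=o(1)R$. Then \eqref{dio} and \eqref{e2} give $\|U\|_{-2}=o(1)R$, and hence $\|U\|=o(1)R$.

It remains to estimate $\dot e$. Divide the second equation by $h^4Q$ and integrate. With the two-scale function $\varphi=aE^{-2}$, the bounds \eqref{uni} give
\[
|\dot e|\leq o(1)R+C\Big|\int\varphi\,YU\Big| .
\]
Write $\varphi$ in the form \eqref{two}. Then $\omega_1=hY\omega$ is a two-scale function, and by \eqref{e2}
\[
\int\varphi\,YU=h^{-2}\int\omega_1\del_sU+O(h^3)R=-h^{-2}\int y\,\omega_1Ya+O(h^2)R .
\]
Now apply \eqref{two} to $\omega_1Ya$, with a two-scale function $\omega_2$. Since $\av y=0$, we get from \eqref{e1}
\[
\int y\,\omega_1Ya=-h^{-1}\int\omega_2\,Xy+O(h^3)R=O(h^3)R .
\]
So $\dot e=o(1)R$. For small $h$ it follows that $R\leq2h^{-4}(\|f\|_1+\|g\|)$. Together with \eqref{e1} and \eqref{e2} this is the first estimate in \eqref{tA}, and it implies uniqueness.

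\textit{Higher derivatives.} For $|\gamma|=l\geq1$ we have
\begin{equation}\label{dif}
XU_\gamma-\mu Yy_\gamma+(yYa)_\gamma=f_\gamma+\dot ca_\gamma,\qquad QXy_\gamma+YU_\gamma=g^\gamma,
\end{equation}
where $\|g^\gamma\|\leq CR_l$. As before,
\begin{multline}\label{enl}
\int Q(Xy_\gamma)^2+\mu\|Yy_\gamma\|^2+\int f_\gamma Yy_\gamma\\
=\int g^\gamma Xy_\gamma+\int\big((yYa)_\gamma-\dot ca_\gamma\big)Yy_\gamma .
\end{multline}
The leading part of the last integral is $-\frac12\int y_\gamma^2\,Y^2a$. After one integration by parts in the other terms, the whole integral is at most $C(\|y\|_l^2+R_l^2)$. Multiplying the first equation of \eqref{dif} by $y_\gamma Ya$ and integrating the terms with $XU_\gamma$ and $\mu$ by parts gives
\[
\|y_\gamma Ya\|^2\leq CR_l(\|y_\gamma\|+\|Xy_\gamma\|)+C\mu\|y_\gamma\|^2 .
\]
Let $Z^2=\sum_{|\gamma|=l}\|Xy_\gamma\|^2$. For $\mu$ small, depending on $l$ and $\ell$, Lemma \ref{obs} yields
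\[
\|y\|_l^2\leq C_l\,\ell^2Z^2+C_{l,\ell}R_l^2,
\]
with $C_l$ independent of $\ell$. Since $Q\geq h^{-4}/C$, the terms $\|y\|_l^2$ in \eqref{enl} can be absorbed as soon as $\ell^2h^4$ is small in terms of $l$. For $l\leq r_1$ we achieve this by the choice of $h$. In the analytic case we achieve it for every $l$ by the choice of $\ell$. The result is
\[
Z^2+\|y\|_l^2+\sum_{|\gamma|=l}\Big(\mu\|Yy_\gamma\|^2+\int f_\gamma Yy_\gamma\Big)\leq CR_l^2 .
\]
This contains \eqref{tB}. Using $|\int f_\gamma Yy_\gamma|\leq C\|f\|_{l+1}\|y\|_l$ and reading off $XU_\gamma$ and $YU_\gamma$ from \eqref{dif}, we obtain the second estimate in \eqref{tA}.

\textit{Existence.} For $\mu>0$ the principal part $(XU-\mu Yy,\ YU+QXy)$ is elliptic, and it stays so when $Q$ is deformed linearly to $1$. For $Q=1$ it is an isomorphism on pairs of functions of mean zero. Hence \eqref{tan} is a Fredholm problem of index zero for $(U,y,\dot c,\dot e)$. It is injective by the estimate for $\Theta_0$. So smooth data have smooth solutions. We let $\mu\to0$ and then approximate general data by smooth ones.
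\end{proof}

\medskip\noindent\textit{Step 4:}\\
We can now invert $\cL$.

\begin{Proposition}\label{inv}
Let $M$ be large and $h$ small, and let $z$ be smooth and satisfy \eqref{ball}. For smooth $\mathbf f$ the equation $\cL v=\mathbf f$ has a solution such that, for all even $r\leq r_0$,
\begin{equation}\label{tame}
|v|_r\lesssim|\mathbf f|_{r+8}+|z-z_0|_{r+8}\,|\mathbf f|_8 .
\end{equation}
In the analytic case $v$ is smooth, and \eqref{tame} also holds for even $r>r_0$ with constants depending on $r$ and $h$.
\end{Proposition}

\begin{proof}
Let $f_1,f_2,f_3$ be the components of $\mathbf f$ divided by $c$, $c^2a$ and $a^2m$. By Proposition \ref{tang} with
\[
f=f_1-P,\qquad g=f_2-\tau P,
\]
the first two equations express $(U,y,\dot c,\dot e)$ in terms of $P$. The third one becomes
\begin{equation}\label{evo}
\del_\psi P=TP-\beta P-\frac jm\big(Yy+2yYb+a^{-2}X(aU)\big)+f_3,
\end{equation}
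which we solve with $P=0$ at the left end of $I$. The right side is a bounded affine map $H^{l+2}\to H^l$ of $P$. Applying \eqref{tA} to differences shows that it is Lipschitz in $\psi$, at the cost of one more derivative.

We may assume that $|\mathbf f|_8=1$. Define $\lambda\geq1$ by $\lambda^r=|\mathbf f|_{r+8}+|z-z_0|_{r+8}$, with $\lambda=1$ if $r=0$, and put
\[
[l]=\lambda^{\max(l-3,0)}.
\]
By interpolation, the norms $|\cdot|_l$ of the coefficients and of $f_2,f_3$, and the norm $|f_1|_{l+1}$, are $\lesssim[l]$ for $l\leq r+4$. In Leibniz' rule we use that $[l][l']\leq[l+l'-i]$ whenever $0\leq i\leq\min(l,l',3)$.

\textit{Angular derivatives.} We claim that a sufficiently regular solution satisfies $\|P\|_l\lesssim[l]$ for $l\leq r+3$. Let
\[
W_l(\psi)=\sum_{|\gamma|=l}\int mP_\gamma^2 .
\]
Suppose first that $l\geq2$ and that the claim is known below $l$. Then \eqref{tA} gives $\Theta_i\lesssim[i+1]$ for $i\leq l-2$, and
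\[
\Theta_{l-1}+R_l\lesssim\|P\|_l+[l],\qquad\|XU\|_l\lesssim\|y\|_l+\|P\|_l+[l],
\]
where the last bound comes from the first equation of \eqref{tan}. Apply $\del^\gamma$ to \eqref{evo}, multiply by $2mP_\gamma$ and integrate. By \eqref{uni}, the terms of top order which do not contain $j$ contribute at most $CW_l$. Hence
\[
W_l'\leq CW_l-2j\sum_{|\gamma|=l}\int P_\gamma Yy_\gamma+Ch^{-p}\big(j\|P\|_l\|y\|_l+j\|P\|_l^2+[l]^2\big).
\]
Since $P=f_1-f$, the estimate \eqref{tB} says that
\[
-\sum_{|\gamma|=l}\int P_\gamma Yy_\gamma\leq-\|y\|_l^2+C\|f_1\|_{l+1}\|y\|_l+CR_l^2 .
\]
This is the dissipation mentioned in the introduction. It absorbs all terms containing $\|y\|_l$, and we obtain
\begin{equation}\label{gro}
W_l'\leq C(1+jh^{-p})W_l+Ch^{-p}[l]^2 .
\end{equation}
To start the induction, we make the same computation for $l=1$. For $l=0$ we use $|\int P\,Yy|\leq C\|P\|_1\Theta_0$ instead of \eqref{tB}. This gives
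\begin{align*}
W_1'&\leq C(1+jh^{-p})W_1+Ch^{-p}(W_0+1),\\
W_0'&\leq CW_0+Ch^{-p}(jW_0+jW_1+1).
\end{align*}
We take $M\geq2p$ for all exponents $p$ that occur for $l\leq r_1$. Gronwall's lemma, applied first to $W_1+h^{-p}W_0$ and then to \eqref{gro}, proves the claim. In the analytic case the argument applies to every $l$, with constants that need not be polynomial in $1/h$ for $l>r_1$.

\textit{Existence.} For fixed $z$ and $h$, the same computation shows that the linear part of the right side of \eqref{evo} is semibounded above for the inner product $\sum_{|\gamma|\leq l}\int mP_\gamma\tilde P_\gamma$, for $1\leq l<r_1$. We use Galerkin's method with trigonometric polynomials and this inner product. The approximations are bounded in $L^\infty(I,H^l)$. A weak limit solves \eqref{evo}, because $\sum(-\del)^\gamma m\del^\gamma$ is an isomorphism of $C^\infty(\T)$. We take $l=r_1-1$. The solution is unique by the estimate for $W_0$ and $W_1$. In the analytic case it therefore lies in every $H^l$.

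\textit{Derivatives in $\psi$.} Differentiate \eqref{tan} $i$ times in $\psi$, which is justified by difference quotients. Then $\del_\psi^i(U,y,\dot c,\dot e)$ solves the same system. Its data contain $\del_\psi^iP$ and lower $\psi$-derivatives of $(P,U,y,\dot c,\dot e)$, the latter with at most one angular derivative. Let $\Theta_l^{(i)}$ be the corresponding norm. Induction on $i$ and $l$, using \eqref{tA} and \eqref{evo} in turn, gives
\[
\|\del_\psi^iP\|_l\lesssim[2i+l],\qquad\Theta_l^{(i)}\lesssim[2i+l+1],
\]
as long as the number in brackets is at most $r+3$. By the Sobolev embedding $H^2(\T)\subset C^0(\T)$ we conclude that $|v|_r\lesssim[r+3]=\lambda^r$, which is \eqref{tame}.
\end{proof}

\medskip\noindent\textit{Step 5:}\\
Let $N_0=h^{-p_1}$ and $N_{i+1}=N_i^{3/2}$. Here $p_1>p_0$ is chosen independently of $M$ and so large that, for small $h$, the number $N_0$ exceeds the finitely many implied constants in the induction below. Starting from $z_0$, we solve $\cL v_i=-\Phi(z_i)$ at $z_i$ by Proposition \ref{inv} and put
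\[
z_{i+1}=z_i+S_{N_i}v_i,\qquad\epsilon_i=|\Phi(z_i)|_8,\qquad H_i=1+|z_i-z_0|_{r_0+10}.
\]
We claim that all $z_i$ lie in the ball \eqref{ball} and that
\begin{equation}\label{ind}
\epsilon_i\leq N_i^{-10},\qquad H_i\leq N_i^{22}.
\end{equation}
By \eqref{ini} this holds for $i=0$ if $M$ is large and $h$ is small. Assume that it holds up to $i$. The composition estimate and \eqref{tame} give
\[
|\Phi(z_i)|_{r_0+8}+|v_i|_{r_0}\lesssim H_i,\qquad|v_i|_0\lesssim\epsilon_i .
\]
Since $r_0=32\,l_0$, interpolation yields $|v_i|_{l_0}+|\Phi(z_i)|_{10}\lesssim N_i^{-9}$. Thus $|z_{i+1}-z_i|_{l_0}\leq N_i^{-8}$, and by summation $z_{i+1}$ lies in the ball. Next, $H_{i+1}\lesssim N_i^{10}H_i$, so $H_{i+1}\leq N_i^{33}=N_{i+1}^{22}$. Finally, up to the quadratic remainder in \eqref{qua}, $\Phi(z_{i+1})$ equals
\[
(D\Phi(z_i)-\cL)v_i-D\Phi(z_i)(v_i-S_{N_i}v_i).
\]
Hence $\epsilon_{i+1}\lesssim N_i^{-18}+N_i^{10-r_0}H_i$, and so $\epsilon_{i+1}\leq N_i^{-15}=N_{i+1}^{-10}$. This proves \eqref{ind}. The $z_i$ converge in the norm $|\cdot|_{l_0}$ to a solution $z=(x,c,e)$ of $\Phi(z)=0$ of class $C^{k+1}$.

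In the analytic case let $r>r_0$ be even, and put $H_i^{(r)}=1+|z_i-z_0|_{r+10}$. As above, $|v_i|_r\leq C_{r,h}H_i^{(r)}$ and $H_{i+1}^{(r)}\leq C_{r,h}N_i^{10}H_i^{(r)}$. Since $C_{r,h}\leq N_i$ for large $i$, it follows that $H_i^{(r)}=O(N_i^{22})$. Interpolation gives $|v_i|_l=O(N_i^{-9})$ for $l\leq r/32$. As $r$ is arbitrary, $z$ is smooth.

It remains to see that $x$ is an embedding. We have $|x-x_0|_{10}\leq2h^{8p_1}$, and $x_0(\psi,\cdot)$ is a diffeomorphism onto $h^{-1}\Sigma(\T')$ whose derivatives, and those of its inverse, are $\lesssim1$. For large $p_1$, each $x(\psi,\cdot)$ therefore parametrizes a normal graph over this surface. The equation $\Phi_3=0$ says that
\[
\del_\psi x\cdot n=ja^2/\mathcal A>0 .
\]
So the height of the graph over each point increases strictly with $\psi$. Hence $x$ is an injective immersion of a compact manifold. Lemma \ref{red} now gives the field $B$, and Theorem \ref{main} is proved.\hfill$\Box$

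\section{Special cases}

We begin with the non-periodic problem studied in \cite{bdkm}. Here no condition on $\cB$ is needed.

\begin{mcor}\label{box}
Let $\cB$ be a smooth positive function on a compact box in $(\psi,\theta,\zeta)$-space, and let $k\geq2$. Then $\cB$ is realizable in Boozer coordinates on the whole box by a field of class $C^k$.
\end{mcor}

\begin{proof}
Translating $(\theta,\zeta)$ and multiplying both angles by a positive constant only rescales the flux functions in \eqref{boo}. So we may assume that the box lies in $I\times(0,2\pi)^2$. Extend $\cB$ to a smooth positive function on $I\times\T^2$ which is constant on no torus, apply Theorem \ref{main}, and restrict the solution.
\end{proof}

\begin{re}
Corollary \ref{box} needs neither analyticity nor a shrinking of the domain. On the other hand, the local theorem of \cite{bdkm} produces analytic solutions and allows all four flux functions to be prescribed. Our construction does not give this.
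\end{re}

\begin{re}
Analyticity was used only in Lemma \ref{obs}, to exclude segments of $X$-orbits on which $Ya$ vanishes. Such segments are also absent for small $\eps$ if the $5\times2$ matrix with rows $\del_s^i(\del_s\cB^{-1},\del_t\cB^{-1})$, $0\leq i\leq4$, has rank two everywhere. Matrices of smaller rank have codimension four. By Thom's transversality theorem, for each $\iota_0\in\cD$ the realization can thus be taken of class $C^\infty$ for an open and dense set of smooth $\cB$.
\end{re}

We turn to confinement. A field is \emph{omnigenous} if the bounce integrals
\[
\int\sqrt{1-|B|/B_*}\;d\ell,
\]
taken between consecutive points of a field line at which $|B|=B_*$, do not depend on the field line within a flux surface. By \eqref{sys}, the arc length $d\ell$ equals $d\zeta/\cB$ times a flux function. So omnigenity is a property of the pair $(\cB,\iota)$, and Theorem \ref{main} prescribes both. Cary and Shasharina \cite{cs} found omnigenous strengths which are not \emph{quasisymmetric}, i.e.\ which do not depend on the angles through a single linear combination. These strengths are not analytic, so the Cartan--K\"ahler theorem does not apply to them.

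\begin{bsp}
The following is an instance of the construction in \cite{cs}. Let $\iota_0\in\cD$. Let $\varphi(\alpha,\eta)$ be smooth, $2\pi$-periodic in $\alpha$ and supported in $1\leq\eta\leq2\pi-1$. Assume that
\[
\varphi(\alpha,2\pi-\eta)=\varphi(\alpha,\eta),\qquad|\del_\eta\varphi|<1,
\]
and that $\varphi(\cdot,\pi)$ is not constant. For $0\leq\zeta\leq2\pi$ define $\eta$ and $\cB$ by
\[
\zeta=\eta+\varphi(\theta-\iota_0\zeta,\eta),\qquad\cB=2+\cos\eta .
\]
Near $\zeta=0$ and $\zeta=2\pi$ we have $\cB=2+\cos\zeta$, so $\cB$ is smooth on $\T^2$. Along a field line of slope $\iota_0$ the quantity $\alpha=\theta-\iota_0\zeta$ is constant, and $d\zeta=(1+\del_\eta\varphi)d\eta$. Since $\del_\eta\varphi$ is odd about $\eta=\pi$, the bounce integrals do not depend on $\alpha$. The maximum of $\cB$ is attained on the circle $\zeta=0$, whereas $\zeta$ is not constant on the set of minima. So $\cB$ is not quasisymmetric.
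\end{bsp}

Theorem \ref{main} with $\delta=0$ applies to this example.

\begin{mcor}
For every $k$ there is a $C^k$ magnetic field with Boozer coordinates on an embedded toroidal shell in $\R^3$ which is exactly omnigenous on every flux surface and quasisymmetric on none.
\end{mcor}

\begin{re}\label{scope}
The equations \eqref{boo} keep their form under a change of the angles by $SL_2(\Z)$, and the global problem of \cite{bdkm} does not specify how the two angles sit in $\R^3$. We have used this freedom through the map $A_h$. The proof does not show that the $\theta$-circles can be made meridians. It also does not cover flux surfaces on which $\cB$ is constant, where Lemma \ref{obs} fails, or solid tori which include a magnetic axis.
\end{re}

\end{document}
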